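\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper, margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\AHp}{\overline{E}_p}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\LS}[1]{(\!(#1)\!)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the transcendence of the\\ Artin-Hasse exponential modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kramer-Miller proved that the mod $p$ reduction $\AHp(x)$ of the Artin-Hasse exponential is transcendental over $\F_p(x)$, settling a question of Thakur. We give a short elementary proof that treats all primes at once. The quotient $\AHp(x+xt)/\AHp(x)$ satisfies a first order Frobenius equation, and specializing this equation at $x=1$ shows that algebraicity of $\AHp(x)$ would make $1+t$ a root of unity. The same argument yields both of Kramer-Miller's algebraic independence theorems, without differential Galois theory.
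\end{abstract}

\section{Introduction}
Fix a prime $p$. It is classical (see e.g. \cite[Ch.~IV]{Koblitz}) that the Artin-Hasse exponential
\[
E_p(x):=\exp\left(\sum_{n=0}^\infty \frac{x^{p^n}}{p^n}\right)
\]
lies in $\Z_p\ps{x}$, so it has a reduction $\AHp(x)\in\F_p\ps{x}$. Thakur asked whether this reduction is transcendental over $\F_p(x)$ (see \cite{Thakur} or \cite[Ch.~12]{AS}). Kramer-Miller \cite{KM} showed that it is, and to our knowledge his two proofs are the only ones available. The first combines Christol's theorem with a functional equation and requires $p\geq 5$. The second covers every prime, but is considerably longer. It constructs a filtered algebra of solutions to iterated Frobenius equations, finds a basis and product formulas for this algebra, and locates each higher logarithmic derivative of $\AHp(x)$ in the filtration. Together with iterative differential Galois theory, it also gives algebraic independence results. The purpose of this article is to derive all of these results from a single identity, which can be read off from the definition of $E_p(x)$.

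\subsection{Main results and outline}
The central statement is the following theorem of \cite{KM}.

\begin{theorem}\label{t: transcendence}
For every prime $p$, the power series $\AHp(x)$ is not algebraic over $\F_p(x)$.
\end{theorem}

Our proof is contained in \S\ref{s: short proof}. It assumes only the integrality of $E_p(x)$ and basic facts about integral ring extensions. We then turn to the two algebraic independence theorems of \cite{KM}, the first of which uses the following notion.

\begin{definition}
The \emph{primitive part} of $f=\sum c_ix^i\in x\Fbar[x]$ is
\[
f^*:=\sum_{p\nmid i}\Big(\sum_{k\geq 0}c_{ip^k}^{1/p^k}\Big)x^i .
\]
\end{definition}

\begin{theorem}\label{t: independence}
For nonzero $f_1,\dots,f_r\in x\Fbar[x]$, the series $\AHp(f_1),\dots,\AHp(f_r)$ are algebraically independent over $\F_p(x)$ in each of the following cases:
\begin{enumerate}
\item The primitive parts $f_1^*,\dots,f_r^*$ are $\F_p$-linearly independent.
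\item The polynomials $f_1,\dots,f_r$ are multiplicatively independent.
\end{enumerate}
\end{theorem}

The second hypothesis is weaker than its counterpart in \cite{KM}, which requires in particular that $\prod f_i^{n_i}$ be a $p$-th power only when $p$ divides every $n_i$. Indeed, from a nontrivial relation $\prod f_i^{n_i}=1$ one can extract $p$-th roots until some exponent is prime to $p$.

\begin{theorem}\label{t: scalars}
The field generated over $\F_p(x)$ by the series $\AHp(cx)$, for $c\in\F_p^\times$, has transcendence degree $\phi(p-1)$ over $\F_p(x)$. Here $\phi$ is Euler's function.
\end{theorem}

The argument has three steps, which we now describe along with their origins.

\paragraph{Higher derivatives.}
The coefficient of $t^k$ in $\Delta u:=u(x+xt)/u(x)$ is $x^k$ times the $k$-th higher logarithmic derivative of $u$. When $u$ is algebraic, these coefficients lie in a single finite extension of $\F_p(x)$. This fact goes back to Hasse and Schmidt \cite{HS}, and the idea of applying it to $\AHp(x)$ is Kramer-Miller's. We depart from \cite{KM} by keeping the coefficients together in the generating series $F=\Delta\AHp$.

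\paragraph{A Frobenius equation.}
We show that $F(x,t)=\theta(x,t)F(x^p,t)$, where $\theta\in\F_p[x]\ps{t}$ and $\theta(1,t)=1+t$. The series $\theta$ is a variant of Dwork's splitting function \cite{Dwork}, and computations of this kind are well known in $p$-adic analysis. In characteristic zero, with $1+t$ replaced by a $p$-power root of unity, $F$ and $\theta$ correspond to exponentials studied by Matsuda \cite{Matsuda} and Pulita \cite{Pulita}. Splitting functions with a formal parameter appear in the work of Liu and Wan \cite{LW}. Our observation is that this equation settles Thakur's question: above $x=1$, Frobenius divides $F$ by $1+t$, and so it acts with infinite order.

\paragraph{Power products.}
In \S\ref{s: products} we repeat the argument for $\prod\AHp(f_i)^{n_i}$ at a general point $x=a$. As in \cite{KM}, algebraic independence reduces to the transcendence of such products. We make this reduction in \S\ref{s: independence} by the usual shortest relation argument, familiar from the Kolchin-Ostrowski theorem (cf. \cite{Kolchin}).

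\subsection{Further questions}
It is asked in \cite{KM} which algebraic relations hold among the series $\AHp(f)$ for arbitrary $f\in x\Fbar[x]$. If one admits Weil's bound for character sums, our method decides exactly when there is a relation. The following supplement is proved in \S\ref{ss: classification} and is not used for the three theorems above. We write $[c]$ for the Teichm\"uller lift of $c\in\Fbar$.

\begin{theorem}\label{t: classification}
Let $f_1,\dots,f_r\in x\Fbar[x]$ be nonzero, and write $f_i=(c_ig_i)^{p^{e_i}}$, where $c_i\in\Fbar^\times$ and $g_i$ is monic and not a $p$-th power. The series $\AHp(f_i)$ are algebraically independent over $\F_p(x)$ if and only if, for every $g$, the family $([c_i])_{i:\,g_i=g}$ is linearly independent over $\Q$.
\end{theorem}

We do not address the other questions of \cite{KM}, which concern algebraic power series $f_i$ and an analogue of the Ax-Schanuel theorem.

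\section{A Frobenius approach to the transcendence of $\AHp(x)$}\label{s: short proof}
Throughout, $q=p^d$ and $\F_q\subset\Fbar$. For $b\in\F_q$ we set
\[
\Tr_q[b]:=\sum_{j=0}^{d-1}[b]^{p^j}\in\Z_p .
\]
Its reduction modulo $p$ is the usual trace $\tr_q(b)\in\F_p$. Ring homomorphisms are applied to power series in $t$ coefficient by coefficient. In particular, for a series $G=\sum G_kt^k$ over a ring of characteristic $p$ we write $G^\sigma:=\sum G_k^pt^k$. A reader interested only in Theorem \ref{t: transcendence} may take $q=p$ and $h=a=b=1$ in this section.

\subsection{A transcendence criterion}
The substitution $x\mapsto x+xt$ defines a ring homomorphism
\[
\F_q\LS{x}\to\F_q\LS{x}\ps{t},\qquad \sum_m c_mx^m\mapsto\sum_{k\geq 0}\Big(\sum_m\binom{m}{k}c_mx^m\Big)t^k .
\]
For $u\neq0$ we put $\Delta u:=u(x+xt)/u(x)$. This series in $t$ has constant term $1$, and $\Delta(uv)=\Delta u\,\Delta v$.

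\begin{lemma}\label{l: Taylor}
If $u\in\F_q\LS{x}^\times$ is algebraic over $\F_q(x)$, then $\Delta u\in L\ps{t}$, where $L=\F_q(x,u)$.
\end{lemma}
\begin{proof}
Let $Q$ be a power of $p$. Since $[L^Q:\F_q(x^Q)]=[L:\F_q(x)]$, we have $[L:L^Q]=Q$. The elements $1,x,\dots,x^{Q-1}$ are linearly independent over $\F_q\LS{x^Q}\supset L^Q$, so $u=\sum_{i=0}^{Q-1}x^iu_i^Q$ with $u_i\in L$. Therefore
\[
u(x+xt)\equiv\sum_{i=0}^{Q-1}x^i(1+t)^iu_i^Q \pmod{t^Q}.
\]
The right side lies in $L[t]$, and $Q$ is arbitrarily large.
\end{proof}

Let $h\in\F_q[x]$ and $a\in\F_q$ satisfy $h(a)\neq0$, and let $R$ be the integral closure of $\F_q[x,1/h]$ in $\F_q\LS{x}$. By the lying-over theorem, evaluation at $a$ extends to a ring homomorphism
\begin{equation}\label{eq: rho}
\rho:R\to\Fbar .
\end{equation}

\begin{corollary}\label{c: criterion}
If $u\in\F_q\LS{x}^\times$ is algebraic over $\F_q(x)$ and $\Delta u\in R\ps{t}$, then $\rho(\Delta u)$ is fixed by $\sigma^m$ for some $m\geq1$.
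\end{corollary}
\begin{proof}
Let $N$ be the degree of $u$ and let $y$ be a coefficient of $\Delta u$. The monic minimal polynomial of $y$ over $\F_q(x)$ has degree at most $N$ by Lemma \ref{l: Taylor}. It has coefficients in $\F_q[x,1/h]$, because this ring is integrally closed. Hence $\rho(y)$ has degree at most $N$ over $\F_q$, and we can take $m=d\cdot N!$.
\end{proof}

\subsection{The Frobenius equation}
Write $F(x,t):=\Delta\AHp=\sum_kF_k(x)t^k$, where $F_k\in\F_p\ps{x}$. Note that $F^\sigma=F(x^p,t)$.

\begin{lemma}\label{l: Frobenius}
There is a series $\theta\in1+t\,\F_p[x]\ps{t}$ with $\theta(1,t)=1+t$ such that
\begin{equation}\label{eq: Frobenius}
F=\theta F^\sigma .
\end{equation}
More generally, $\prod_{j=0}^{d-1}\theta(b^{p^j},t)=(1+t)^{\Tr_q[b]}$ for every $b\in\F_q$.
\end{lemma}
\begin{proof}
Put $\ell_n:=((1+t)^{p^n}-1)/p^n$ for $n\geq0$, and $\ell_{-1}:=0$. The quotient $\theta:=F/F^\sigma$ is the reduction modulo $p$ of
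\begin{equation}\label{eq: Theta}
\Theta(x,t):=\frac{E_p(x+xt)}{E_p(x)}\cdot\frac{E_p(x^p)}{E_p(x^p+x^pt)}
=\exp\Big(\sum_{n\geq0}(\ell_n-\ell_{n-1})x^{p^n}\Big).
\end{equation}
The first expression shows that $\Theta\in\Z_p\ps{x}\ps{t}$.

For $k\geq1$ the coefficient of $t^k$ in $\ell_n$ is $\frac1k\binom{p^n-1}{k-1}$, which tends $p$-adically to $(-1)^{k-1}/k$. Thus $\ell_n\to\log(1+t)$ and $\ell_n-\ell_{n-1}\to0$ coefficientwise. So the argument of $\exp$ in \eqref{eq: Theta} lies in $tB\ps{t}$, where $B\subset\Q_p\ps{x}$ is the $\Q_p$-algebra of series whose coefficients tend to $0$. It follows that $\Theta\in1+tB\ps{t}$. Elements of $B\cap\Z_p\ps{x}$ reduce to polynomials modulo $p$, so $\theta\in1+t\,\F_p[x]\ps{t}$.

Evaluation at a Teichm\"uller lift is a ring homomorphism on $B$, so we may apply it to \eqref{eq: Theta}. At $x=1$ the sum telescopes, giving $\Theta(1,t)=\exp(\log(1+t))=1+t$. Likewise, since $\sum_{j=0}^{d-1}[b]^{p^{j+n}}=\Tr_q[b]$ for every $n$,
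\[
\prod_{j=0}^{d-1}\Theta([b]^{p^j},t)=\exp\Big(\Tr_q[b]\sum_{n\geq0}(\ell_n-\ell_{n-1})\Big)=(1+t)^{\Tr_q[b]} .
\]
Now reduce modulo $p$.
\end{proof}

\begin{corollary}\label{c: integral}
Every $F_k$ is integral over $\F_p[x]$.
\end{corollary}
\begin{proof}
We have $F_0=1$, and \eqref{eq: Frobenius} gives $F_k-F_k^p\in\F_p[x,F_0,\dots,F_{k-1}]$ for $k\geq 1$.
\end{proof}

\subsection{Proof of Theorem \ref{t: transcendence}}
Take $q=p$, $h=1$ and $a=1$ in \eqref{eq: rho}. By Corollary \ref{c: integral} we can form $G:=\rho(F)\in1+t\Fbar\ps{t}$. Applying $\rho$ to \eqref{eq: Frobenius} gives $G=(1+t)G^\sigma$, and hence
\[
G=(1+t)^mG^{\sigma^m}\qquad\text{for all }m\geq1 .
\]
As $(1+t)^m\neq1$, no positive power of $\sigma$ fixes $G$. By Corollary \ref{c: criterion}, $\AHp(x)$ is transcendental. \qed

\section{Power products of Artin-Hasse exponentials}\label{s: products}
From now on $f_1,\dots,f_r\in x\Fbar[x]$ are nonzero, $h:=f_1\cdots f_r$, and $\F_q$ denotes any finite field containing the coefficients of the $f_i$. For $n=(n_1,\dots,n_r)\in\Z^r$ we set
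\[
U_n:=\AHp(f_1)^{n_1}\cdots\AHp(f_r)^{n_r}\in\F_q\ps{x}.
\]
The polynomial $\Delta f_i-1$ in $t$ has no constant term, and its coefficients lie in both $\F_q\ps{x}$ and $\F_q[x,1/h]$. We may therefore substitute $(x,t)\mapsto(f_i,\Delta f_i-1)$ in $F=\AHp(x+xt)/\AHp(x)$. This gives the chain rule
\begin{equation}\label{eq: chain}
\Delta\big(\AHp(f_i)\big)=\sum_{k\geq0}F_k(f_i)\,(\Delta f_i-1)^k .
\end{equation}
By Corollary \ref{c: integral}, each $F_k(f_i)$ is integral over $\F_q[x]$. Thus the coefficients of $\Delta U_n$ are integral over $\F_q[x,1/h]$. Let $v_\alpha$ denote the order of vanishing at $\alpha\in\Fbar$.

\begin{proposition}\label{p: trace}
Suppose that $U_n$ is algebraic over $\F_p(x)$. Then for every $a\in\F_q$ with $h(a)\neq0$ and every root $\alpha$ of $h$, the following holds in $\Z_p$:
\begin{equation}\label{eq: trace}
\sum_{i=1}^r n_i\,v_\alpha(f_i)\,\Tr_q[f_i(a)]=0 .
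\end{equation}
\end{proposition}
\begin{proof}
Denote the left side by $e_\alpha$. Take $\rho$ as in \eqref{eq: rho} and set $G_i(t):=\rho(F(f_i,t))$. From \eqref{eq: Frobenius} we get $G_i=\theta(f_i(a),t)G_i^\sigma$. Iterating $d$ times and using Lemma \ref{l: Frobenius} gives
\begin{equation}\label{eq: Gi}
G_i=(1+t)^{\Tr_q[f_i(a)]}\,G_i^{\sigma^d}.
\end{equation}
By \eqref{eq: chain}, the series $H:=\rho(\Delta U_n)$ equals $\prod_iG_i(s_i)^{n_i}$, where $s_i\in t\F_q[t]$ is defined by
\[
1+s_i=\frac{f_i(a+at)}{f_i(a)}=\prod_{h(\alpha)=0}(1+\gamma_\alpha t)^{v_\alpha(f_i)},\qquad \gamma_\alpha:=\frac{a}{a-\alpha}.
\]
Since $h(0)=0$ we have $a\neq0$, so the $\gamma_\alpha$ are distinct and nonzero. The $s_i$ are fixed by $\sigma^d$, so \eqref{eq: Gi} gives $H=PH^{\sigma^d}$ with
\[
P:=\prod_{i}(1+s_i)^{n_i\Tr_q[f_i(a)]}=\prod_\alpha(1+\gamma_\alpha t)^{e_\alpha}\in\F_q\ps{t}.
\]
Hence $H=P^mH^{\sigma^{dm}}$ for all $m\geq 1$, and Corollary \ref{c: criterion} shows that $P^m=1$ for some $m\geq1$.

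If the $e_\alpha$ are not all zero, write $me_\alpha=p^\nu e'_\alpha$ with $e'_\alpha\in\Z_p$ not all divisible by $p$. Extracting $p^\nu$-th roots gives $\prod_\alpha(1+\gamma_\alpha t)^{e'_\alpha}=1$. The logarithmic derivative of this relation is $\sum_\alpha e'_\alpha\gamma_\alpha/(1+\gamma_\alpha t)=0$ in $\Fbar(t)$. This is impossible, because the nonzero summands have distinct poles.
\end{proof}

\section{Algebraic independence results}\label{s: independence}

\subsection{Reduction to power products}

\begin{lemma}\label{l: reduction}
If $\AHp(f_1),\dots,\AHp(f_r)$ are algebraically dependent over $\F_p(x)$, then $U_n$ is algebraic over $\F_p(x)$ for some $n\neq0$.
\end{lemma}
\begin{proof}
Let $K$ be the algebraic closure of $\F_q(x)$ in $\F_q\LS{x}$. By hypothesis the family $(U_n)_{n\in\Z^r}$ is linearly dependent over $K$. Choose a relation with as few terms as possible and divide it by one of them. It then reads
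\[
1+w_1+\dots+w_s=0,
\]
where $s\geq1$ and $w_j\in K^\times U_{n(j)}$ for distinct nonzero vectors $n(j)$. By Lemma \ref{l: Taylor} and \eqref{eq: chain}, each $\Delta w_j$ lies in $K\ps{t}$. Substituting $x\mapsto x+xt$ gives $1+\sum_jw_j\Delta w_j=0$. For $k\geq1$, the coefficient of $t^k$ in this identity is a shorter relation over $K$, and is therefore trivial. So $w_1(x+xt)=w_1(x)$. Since $(1+t)^m\neq1$ for $m\neq0$, the Laurent series $w_1$ is constant. Thus $U_{n(1)}\in K$.
\end{proof}

\subsection{Proof of Theorem \ref{t: independence}}
We need one elementary fact about traces.

\begin{lemma}\label{l: nonzero trace}
Let $g=\sum c_ix^i\in\F_q[x]$ be nonzero, with all exponents prime to $p$. If $\deg g<p^e$ and $d\geq2e$, then $\tr_q(g(a))\neq0$ for at least $p^{d-e}$ elements $a\in\F_q$.
\end{lemma}
\begin{proof}
For an exponent $i$ of $g$ and $0\leq j<d$, let $i_j$ be the least positive residue of $ip^j$ modulo $q-1$. Its $d$ digits in base $p$ are those of $i$, rotated by $j$ places. On $\F_q$ the function $\tr_q(g(x))$ agrees with the polynomial $T=\sum_{i,j}c_i^{p^j}x^{i_j}$. If $0<j\leq e$, then $i_j=ip^j$ is divisible by $p$. If $j>e$, then $i_j\geq p^j>\deg g$, as the units digit of $i$ is nonzero. So the terms with $j=0$ are not cancelled, and $T\neq0$. Each $i_j$ has at most $e$ nonzero digits, so $T$ has at most $\deg T\leq q-p^{d-e}$ roots.
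\end{proof}

Suppose that the $\AHp(f_i)$ are algebraically dependent. By Lemma \ref{l: reduction} and Proposition \ref{p: trace}, there is an $n\neq0$ for which \eqref{eq: trace} holds for all permitted $q$, $a$ and $\alpha$. We derive a contradiction in each case.

\paragraph{The case where the $f_i^*$ are linearly independent:}
Take $\alpha=0$. The integers $n_iv_0(f_i)$ are not all zero, since $v_0(f_i)\geq1$. Divide them by their greatest common divisor to obtain integers $m_i$, not all divisible by $p$. Then $g:=\sum m_if_i^*$ is nonzero, and \eqref{eq: trace} becomes $\sum m_i\Tr_q[f_i(a)]=0$. The trace is invariant under $p$-th powers, so $\tr_q(f_i(a))=\tr_q(f_i^*(a))$. Reducing modulo $p$, we find that $\tr_q(g(a))=0$ for all but at most $\deg h$ elements $a\in\F_q$. For large $q$ this contradicts Lemma \ref{l: nonzero trace}.

\paragraph{The case where the $f_i$ are multiplicatively independent:}
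No nontrivial power product of the $f_i$ is constant, since nonzero constants are roots of unity. So the $r$ integer vectors $(v_\alpha(f_i))_\alpha$ are linearly independent over $\Q$, and hence over $\Q_p$. We may assume $n_1\neq0$. Then \eqref{eq: trace} forces $\Tr_q[f_1(a)]=0$ whenever $a\in\F_q$ and $h(a)\neq0$.

At least half the elements of any finite field have nonzero trace. We can therefore choose $q_0$ and $b\in\F_{q_0}$ such that $\tr_{q_0}(b)\neq0$ and $b$ is not the value of $f_1$ at a root of $h$. Choose $a\in\Fbar$ with $f_1(a)=b$, and enlarge $\F_q$ to contain $\F_{q_0}(a)$. Then $h(a)\neq0$, while
\[
\Tr_q[f_1(a)]=[\F_q:\F_{q_0}]\cdot\Tr_{q_0}[b]\neq0\quad\text{in }\Z_p .
\]
This contradiction completes the proof. \qed

\subsection{Proof of Theorem \ref{t: scalars}}
Let $\xi$ generate $\F_p^\times$, and put $\zeta=[\xi]$ and $r=\phi(p-1)$. Then $1,\zeta,\dots,\zeta^{r-1}$ is a $\Z$-basis of $\Z[\zeta]$. Take $f_i=\xi^{i-1}x$ for $1\leq i\leq r$. With $q=p$, $a=1$ and $\alpha=0$, equation \eqref{eq: trace} reads $\sum n_i\zeta^{i-1}=0$, which forces $n=0$. So the $\AHp(f_i)$ are algebraically independent by Lemma \ref{l: reduction}.

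For the upper bound, note that for any $c_i\in\Fbar$ and $n_i\in\Z$,
\begin{equation}\label{eq: relations}
\sum_i n_i[c_i]=0\quad\Longrightarrow\quad\prod_i\AHp(c_ix)^{n_i}=1 .
\end{equation}
Indeed, applying Frobenius to the hypothesis gives $\sum n_i[c_i]^{p^k}=0$ for all $k\geq 0$, so the logarithm of $\prod E_p([c_i]x)^{n_i}$ vanishes. For $c\in\F_p^\times$ we have $[c]\in\Z[\zeta]$, so \eqref{eq: relations} expresses $\AHp(cx)$ as a power product of $\AHp(f_1),\dots,\AHp(f_r)$. \qed

\subsection{Proof of Theorem \ref{t: classification}}\label{ss: classification}
We use Weil's bound in the following form \cite[Theorem 5.41]{LN}. Let $\chi$ be a multiplicative character of $\F_q$ of order $m>1$, with $\chi(0)=0$. Let $w\in\F_q[x]$ be monic and not an $m$-th power, with $s$ distinct roots in $\Fbar$. Then $|\sum_{a\in\F_q}\chi(w(a))|\leq(s-1)\sqrt q$.

Since $\AHp(f^p)=\AHp(f)^p$, we may assume $f_i=c_ig_i$. A linear relation among the $[c_i]$ with $g_i=g$ gives an algebraic relation, by substituting $g$ for $x$ in \eqref{eq: relations}. Conversely, suppose that the $\AHp(f_i)$ are algebraically dependent. By Lemma \ref{l: reduction} some $U_n$ is algebraic, with $n_1\neq0$, say. Put $g=g_1$ and $\lambda=\sum_{g_i=g}n_i[c_i]$. It suffices to show that $\lambda=0$.

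Embed in $\C$ the field generated over $\Q$ by all Teichm\"uller lifts. Then $\chi(b)=[b]$ is a character of $\F_q$ of order $q-1$. Multiply \eqref{eq: trace}, for $\alpha=0$, by $\chi(g(a))^{q-2}$ and sum over $a$. Allowing for the roots of $h$, we obtain
\[
\sum_{i=1}^r\sum_{j=0}^{d-1}n_iv_0(g_i)[c_i]^{p^j}S_{ij}=O(d),\qquad S_{ij}:=\sum_{a\in\F_q}\chi\big(g_i(a)^{p^j}g(a)^{q-2}\big),
\]
where $q$ is large and implied constants are independent of $q$. If $j=0$ and $g_i=g$, then $S_{ij}=q+O(1)$.

In every other case $g_i^{p^j}g^{q-2}$ is not a $(q-1)$-th power. If it were, then for all $\beta\in\Fbar$ we would have
\[
p^jv_\beta(g_i)\equiv v_\beta(g)\quad\text{and}\quad v_\beta(g_i)\equiv p^{d-j}v_\beta(g)\pmod{q-1}.
\]
One of $p^j$ and $p^{d-j}$ is at most $\sqrt q$, and for large $q$ the corresponding congruences are equalities. Thus $g=g_i^{p^j}$ or $g_i=g^{p^{d-j}}$. As neither $g$ nor $g_i$ is a $p$-th power, this means $j=0$ and $g_i=g$.

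Weil's bound now gives $S_{ij}=O(\sqrt q)$ for all the remaining terms. Hence $v_0(g)\lambda q=O(d\sqrt q)$, and letting $q\to\infty$ shows that $\lambda=0$. \qed

\end{document}
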